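\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}^1}
\def\s{\sigma}
\def\dx{\partial_x}
\def\dy{\partial_y}
\def\dt{\partial_t}

\begin{document}

\title[Length derivative of quadrant walks]{Length derivative of the generating function of quadrant walks: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q(x,y,t)$ count walks with small steps in the quarter plane by their endpoint and their length. Dreyfus and Hardouin proved that, for the $79$ models of Bousquet-M\'elou and Mishna, $Q$ is differentially algebraic in $t$ if and only if it is so in $x$. Their new implication, from $t$ to $x$, rests on Tate curves and difference Galois theory. We deduce it in about two pages from the following observation: on the zero set of the kernel, the $t$-derivative at fixed $x$ and the $t$-derivative at fixed $y$ are independent derivations. The proof covers all weighted models at once. A separate algebraic argument recovers their refinement to equations that mix $x$- and $t$-derivatives.
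\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A central question about lattice walks confined to a cone is which functional equations their generating functions satisfy. For the quarter plane, a \emph{model} with small steps is a set $\mathcal D\subset\{0,\pm1\}^2\setminus\{(0,0)\}$. Let $q_{i,j,n}$ be the number of walks from $(0,0)$ to $(i,j)$ that take $n$ steps in $\mathcal D$ and stay in $\Z_{\geq0}^2$, and put
$$Q(x,y,t)=\sum_{i,j,n\geq0}q_{i,j,n}x^iy^jt^n.$$
For $\star\in\{x,y,t\}$, the series is \emph{$\partial_\star$-algebraic} if $Q,\partial_\star Q,\partial_\star^2Q,\dots$ satisfy a nontrivial polynomial relation over $\Q$, or equivalently over $\Q(x,y,t)$. It is \emph{$\partial_\star$-transcendental} otherwise.

Bousquet-M\'elou and Mishna \cite{BMM10} reduced the problem to $79$ models, whose behavior in $x$ and $y$ was settled by several authors:
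\begin{itemize}
\item $23$ models are holonomic \cite{BMM10,BK10};
\item $9$ more are differentially algebraic \cite{BBMR21};
\item the remaining $47$ are $\dx$- and $\dy$-transcendental \cite{DHRS18,DHRS20}.
\end{itemize}
The results of the first two items hold for the variable $t$ too. Those of the third are proved for a fixed value of $t$ and give no information on $t$-derivatives. This gap was closed by Dreyfus and Hardouin \cite{DH21}.

\subsection*{Statement of the main result}
We give a new proof of their theorem.

\begin{thmintro}[see \S\ref{sec:79}]\label{thm1}
For each of the $79$ models, $Q(x,y,t)$ is $\dt$-algebraic if and only if it is $\dx$-algebraic.
\end{thmintro}

As in \cite{DH21}, the ``if'' part is read off the list above, and the work lies in the ``only if'' part. We prove the latter for weighted walks (see \S\ref{sec:walks}), with no assumption on the genus of the kernel curve or on the group of the walk.

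\begin{thmintro}[Theorem \ref{thm:main} and \S\ref{sec:79} below]\label{thm2}
For every weighted model, if $Q(x,y,t)$ is $\dt$-algebraic, then it is $\dx$-algebraic and $\dy$-algebraic. In particular, it is $\dt$-transcendental for the genus zero models \eqref{G0}.
\end{thmintro}

This contains \cite[Theorem 2]{DH21}. The body of that paper also treats partial differential equations, and we recover these statements as well. Call a series $f$ \emph{$(\dx,\dt)$-algebraic} if its derivatives $\dx^i\dt^jf$ are algebraically dependent over $\Q$.

\begin{thmintro}[see \S\ref{sec:mixed}]\label{thm3}
Consider a weighted model that belongs to \eqref{G0}, or that has genus one and an infinite group. If $Q(x,0,t)$ is $(\dx,\dt)$-algebraic, then it is $\dx$-algebraic. For the models \eqref{G0}, neither $Q(x,0,t)$ nor $Q(x,y,t)$ is $(\dx,\dt)$-algebraic. The symmetric statements hold for $Q(0,y,t)$ and $(\dy,\dt)$.
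\end{thmintro}

Dreyfus \cite{Dre23}, building on \cite{BBMR21,HS21}, later proved the converse of Theorem \ref{thm2} for weighted models. For the implication from $t$ to $x$, both \cite{Dre23} and \cite{DEPR24} refer to \cite{DH21}, and we know of no other proof.

\subsection*{Strategy of the proof}
The proof in \cite{DH21} uniformizes the kernel curve over a nonarchimedean field, continues the series meromorphically, and applies difference Galois theory to a $q$-difference equation. A descent on the resulting telescoping relations then removes the $t$-derivatives. The two genera are handled separately.

We use only the first step of the kernel method \cite{FIM99,BMM10}. On the surface where the kernel vanishes, the functional equation of the walk becomes
$$F(x,t)+G(y,t)+xy=0,$$
where $F$ and $G$ are built from $Q(x,0,t)$ and $Q(0,y,t)$. Suppose that $Q$ is $\dt$-algebraic. Then $F$ satisfies a differential equation along the curves $x=\mathrm{const}$, and $G$ satisfies one along the curves $y=\mathrm{const}$. Since $F+G$ is rational, $F$ satisfies an equation along both families of curves. These families are transverse, so the derivatives of $F$ generate a field of finite transcendence degree. In particular, $F$ satisfies an equation along the curves $t=\mathrm{const}$, which is what we want.

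The finiteness lemma used here is classical for commuting derivations, and its linear analogue is familiar from the theory of holonomic systems. The new point is to apply it to these two $t$-derivatives.

\subsection*{Organization of the paper}
Section \ref{sec1} fixes the notation and introduces the two derivations. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec2}, and nothing after that section is needed for them. Section \ref{sec:mixed} proves Theorem \ref{thm3}, first in genus zero and then in genus one, from a criterion whose proof is postponed to Appendix \ref{app}. No result of \cite{DH21} is used.

\section{Walks in the quadrant and their kernel}\label{sec1}

\subsection{The walks}\label{sec:walks}
A \emph{weighted model} is a family $(d_{i,j})_{i,j\in\{0,\pm1\}}$ of nonnegative real numbers with sum $1$. The weight of a walk is the product of the weights of its steps, and $q_{i,j,n}$ now denotes a sum of weights. Thus $Q\in\C[x,y][[t]]$. The series of the introduction is the case of equal weights, up to a rescaling of $t$ that affects none of our statements. Write
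$$S(x,y)=\sum_{i,j}d_{i,j}x^iy^j=\frac{A_{-1}(x)}{y}+A_0(x)+A_1(x)y=\frac{B_{-1}(y)}{x}+B_0(y)+B_1(y)x.$$
The \emph{kernel} is the polynomial $K(x,y,t)=xy(1-tS(x,y))$. Appending a step to a walk, and discarding the walks that leave the quadrant, gives the usual equation \cite[Lemma 4]{BMM10}
\begin{equation}\label{eq:fe}
K(x,y,t)Q(x,y,t)=xy+F(x,t)+G(y,t),
\end{equation}
where
\begin{align*}
F(x,t)&=-txA_{-1}(x)Q(x,0,t)\in\C[x][[t]],\\
G(y,t)&=-tyB_{-1}(y)Q(0,y,t)+td_{-1,-1}Q(0,0,t)\in\C[y][[t]].
\end{align*}

We say that a weighted model belongs to the genus zero family \eqref{G0} if
\begin{equation}\label{G0}\tag{G0}
d_{-1,0}=d_{-1,-1}=d_{0,-1}=0,\qquad d_{-1,1}d_{1,-1}\neq0,\qquad d_{0,1}+d_{1,1}+d_{1,0}\neq0.
\end{equation}
Up to exchanging $x$ and $y$, this gives five sets of steps.

\subsection{Differential algebraicity}\label{sec:da}
All our fields contain $\C$, and all our derivations are $\C$-linear. Given a derivation $\theta$ of a field, an element $f$ is \emph{$\theta$-algebraic} if $f,\theta f,\theta^2f,\dots$ are algebraically dependent over $\Q$. We use the following standard facts freely \cite[Chapter II]{Kol73}. The $\theta$-algebraic elements form a subfield, which contains the constants of $\theta$. If $f,\theta f,\dots$ are algebraically dependent over this subfield, then $f$ belongs to it. Consequently, $f$ is $\theta$-algebraic if and only if it lies in a $\theta$-stable field of finite transcendence degree over $\C$.

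\subsection{The root of the kernel}\label{sec:root}
In this subsection, assume that $A_{-1}\neq0$ and that $S$ depends on $x$. We work in the field $\F=\C(x)((t))$, with its derivations $\dx$ and $\dt$.

Since $yS(x,y)$ is a polynomial in $y$, the equation $y=t\,yS(x,y)$ has a unique solution
$$Y=tA_{-1}(x)+O(t^2)\in\C[x,x^{-1}][[t]].$$
It is a nonzero root of the kernel. Substituting it for $y$ in \eqref{eq:fe} gives
\begin{equation}\label{eq:root}
F(x,t)+G(Y,t)+xY=0.
\end{equation}

Let $k=\C(x,Y)$. This field contains $t=1/S(x,Y)$, so $x$ and $Y$ are algebraically independent over $\C$. It is algebraic over $\C(x,t)$, so it is stable under $\dx$ and $\dt$. Let $S_x,S_y\in k$ be the partial derivatives of $S$ evaluated at $(x,Y)$. Differentiating $S(x,Y)=1/t$, we find
\begin{equation}\label{eq:dY}
S_y\,\dt Y=-1/t^2,\qquad S_x+S_y\,\dx Y=0.
\end{equation}
Here $S_x\neq0$ because $S$ depends on $x$. Hence $\dt Y$ and $\dx Y$ are both nonzero, and we may define
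$$D=\dt+\lambda\dx,\qquad\text{where }\lambda=-\frac{\dt Y}{\dx Y}\in k^*.$$
This is the $t$-derivative at fixed $y$. Indeed, $DY=0$ and $Dt=1$, so the chain rule gives
\begin{equation}\label{eq:chain}
D\bigl(H(Y,t)\bigr)=(\dt H)(Y,t)\qquad\text{for all }H\in\C[y][[t]].
\end{equation}
We also note that
\begin{equation}\label{eq:bracket}
\dx=\frac{D-\dt}{\lambda},\qquad \dt D-D\dt=(\dt\lambda)\,\dx\in k\dt+kD.
\end{equation}

\section{Generating functions of walks, the length derivative}\label{sec2}

The goal of this section is the following result.

\begin{thm}\label{thm:main}
For every weighted model, if $Q(x,y,t)$ is $\dt$-algebraic, then it is $\dx$-algebraic and $\dy$-algebraic.
\end{thm}

\subsection{Equations in two directions}

\begin{lemma}\label{lem:two}
Let $\partial$ and $D$ be derivations of a field $\F$, and let $k$ be a subfield, stable under both, such that $\partial D-D\partial\in k\partial+kD$. If $f\in\F$ is $\partial$-algebraic and $D$-algebraic, then $f$ lies in an extension of $k$ of finite transcendence degree that is stable under $\partial$ and $D$.
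\end{lemma}

\begin{proof}
Let $V_m$ be the $k$-span of the elements $wf$, where $w$ is a word of length at most $m$ in the letters $\partial$ and $D$. Let $k_m$ be the field of elements of $\F$ that are algebraic over $k(V_m)$. It has finite transcendence degree over $k$. Both derivations map $V_m$ into $V_{m+1}$. They also map $k_m$ into $k_{m+1}$, as one sees by differentiating a minimal polynomial. By the assumption on $\partial D-D\partial$, permuting the letters of a word $w$ of length $m$ changes $wf$ by an element of $V_{m-1}$.

By hypothesis, there are $r,s\geq1$ with $\partial^rf\in k_{r-1}$ and $D^sf\in k_{s-1}$. Put $n=r+s$. A word $w$ of length $n$ contains at least $r$ letters $\partial$ or at least $s$ letters $D$. Moving these letters to the right, we see that $wf$ is congruent modulo $V_{n-1}$ to $w'\partial^rf$ with $w'$ of length $n-r$, or to $w'D^sf$ with $w'$ of length $n-s$. In both cases $wf\in k_{n-1}$. Therefore $k_n=k_{n-1}$, and this field is stable under $\partial$ and $D$.
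\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By symmetry, it suffices to treat $\dx$. If $S$ does not depend on $x$, then neither does $Q$, and there is nothing to prove. Since $\dx G=0$, equation \eqref{eq:fe} shows that $Q$ is $\dx$-algebraic as soon as $F$ is. If $A_{-1}=0$, then $F=0$. So we may use the setting of \S\ref{sec:root}.

Let $P(Q,\dt Q,\dots,\dt^nQ)=0$, where $P$ is a nonzero polynomial over $\Q$. Setting $y=0$, $x=0$, or both, we see that $Q(x,0,t)$, $Q(0,y,t)$ and $Q(0,0,t)$ satisfy the same equation. Hence $F(x,t)$ and $G(y,t)$ are $\dt$-algebraic.

Take a $\dt$-equation over $\Q$ for $G(y,t)$ and substitute $Y$ for $y$. By \eqref{eq:chain}, the result says that $G(Y,t)$ is $D$-algebraic. So is $xY$, which lies in the $D$-stable field $k$. By \eqref{eq:root}, $F$ is $D$-algebraic.

Thus $F$ is both $\dt$-algebraic and $D$-algebraic. By \eqref{eq:bracket} and Lemma \ref{lem:two}, it lies in an extension of $k$ of finite transcendence degree that is stable under $\dt$ and $D$. This extension is stable under $\dx=(D-\dt)/\lambda$, so $F$ is $\dx$-algebraic. \qed

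\begin{rmk}
The proof only requires $xyS$ to be a polynomial. It therefore applies unchanged to any finite set of steps in $\{-1,0,1,2,\dots\}^2$.
\end{rmk}

\subsection{The $79$ models}\label{sec:79}
We recall the earlier results that enter Theorems \ref{thm1} and \ref{thm2}. They are also the ones used in \cite{DH21}.
\begin{enumerate}
\item[(a)] For the $23$ unweighted models with a finite group, $Q$ satisfies a nontrivial linear differential equation over $\Q(x,y,t)$ in each variable \cite{BMM10,BK10}.
\item[(b)] For $9$ of the $51$ unweighted models of genus one with an infinite group, $Q$ is differentially algebraic in each variable \cite[\S6]{BBMR21}.
\item[(c)] For the other $42$, $Q$ is $\dx$-transcendental \cite[Theorem 1]{DHRS18}.
\item[(d)] For the weighted models \eqref{G0}, which include the last $5$ of the $79$ models, $Q$ is $\dx$- and $\dy$-transcendental \cite[Main Theorem]{DHRS20}.
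\end{enumerate}
Statements (c) and (d) are proved for $t$ equal to a small positive number, transcendental over the field of the weights. They hold for the formal series, because an equation with coefficients in $\Q$ survives the specialization of $t$.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Theorem \ref{thm2} is Theorem \ref{thm:main} together with (d). It gives the ``only if'' part of Theorem \ref{thm1}. Conversely, if one of the $79$ models has a $\dx$-algebraic series, then by (c) and (d) it is one of the $32$ models of (a) and (b). Its series is therefore $\dt$-algebraic.
\end{proof}

\section{Generating functions of walks, mixed derivatives}\label{sec:mixed}

In this section we prove Theorem \ref{thm3}. The \emph{kernel curve} $E$ is the curve of bidegree $(2,2)$ defined by $K$ in $\PP\times\PP$, over an algebraic closure $\kappa$ of $\C(t)$. The model has \emph{genus one} if $E$ is smooth. For such a model, and for the models \eqref{G0}, the Laurent polynomials $A_{\pm1}$ and $B_{\pm1}$ are nonzero, so \S\ref{sec:root} applies. We put $C=\C((t))$, and we let $L\subset\F$ be the field generated over $k$ by all the $\dx^i\dt^jF$.

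\subsection{The automorphism of the walk}
The field $k=\C(x,Y)$ carries the involutions
$$\iota_1\colon(x,Y)\mapsto\Bigl(x,\frac{A_{-1}(x)}{A_1(x)Y}\Bigr),\qquad \iota_2\colon(x,Y)\mapsto\Bigl(\frac{B_{-1}(Y)}{B_1(Y)x},Y\Bigr).$$
Both fix $t$, and each exchanges the two roots of the kernel in one variable. They generate the \emph{group of the walk}, which is infinite if and only if the field automorphism $\s=\iota_2\iota_1$ has infinite order. Define
$$\delta=xYS_y\,\dx.$$
By \eqref{eq:dY}, we have $\delta x=x\cdot YS_y$ and $\delta Y=-Y\cdot xS_x$, while $\delta t=0$. Now $\iota_1$ changes the sign of $YS_y=A_1Y-A_{-1}/Y$, and $\iota_2$ changes the sign of $xS_x$. So on $k$, each involution anticommutes with $\delta$, and $\s$ commutes with $\delta$. Since $\delta\in k^*\dx$, an element is $\delta$-algebraic if and only if it is $\dx$-algebraic.

The next criterion is proved in Appendix \ref{app}.

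\begin{prop}\label{prop:crit}
Let $\Omega$ be a differential field extension of $(L,\dx,\dt)$. Assume that $\s$ extends to an automorphism of $\Omega$ and that:
\begin{enumerate}
\item[(H1)] $\s\delta=\delta\s$ and $\s\dt\s^{-1}\in\dt+k\delta$ on $\Omega$, and $\s F-F\in k$;
\item[(H2)] every element of $\Omega$ fixed by $\s$ is $\delta$-algebraic;
\item[(H3)] no derivation $\dt+u\delta$ with $u\in k$ commutes with $\s$ on $k$.
\end{enumerate}
Then either $F$ is $\dx$-algebraic, or the $\dx^i\dt^jF$ are algebraically independent over $k$.
\end{prop}

In \cite{DH21}, a $t$-derivation commuting with $\s$ is constructed by means of a $q$-logarithm, whose transcendence is then exploited. Hypothesis (H3) is the algebraic counterpart of that transcendence. We check the three hypotheses in \S\ref{sec:g0} and \S\ref{sec:g1}.

\begin{proof}[Proof of Theorem \ref{thm3}]
We have $F/Q(x,0,t)\in k^*$. So the derivatives of order at most $N$ of $F$ and of $Q(x,0,t)$ generate the same extension of $k$. If $Q(x,0,t)$ is $(\dx,\dt)$-algebraic, the derivatives of $F$ are therefore algebraically dependent over $k$. By Proposition \ref{prop:crit}, $F$ is $\dx$-algebraic, and hence so are $Q(x,0,t)$ and, by \eqref{eq:fe}, $Q(x,y,t)$. For the models \eqref{G0}, this contradicts (d). A mixed relation over $\Q$ for $Q(x,y,t)$ specializes at $y=0$ to one for $Q(x,0,t)$. Finally, the assumptions are symmetric in $x$ and $y$.
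\end{proof}

\subsection{The genus zero case}\label{sec:g0}
Let the model belong to \eqref{G0}. All its steps satisfy $i+j\geq0$, so $Z\,S(x,xZ)$ is a polynomial in $x$ and $Z$. Solving $Z=tZ\,S(x,xZ)$, we find that $Y=xZ\in tx\,\C[x][[t]]$, and that the coefficient of $x$ in $Y$ is $d_{1,-1}t+O(t^2)$. We may thus take $\Omega=C((x))$. In the same way, $K(\cdot,y,t)$ has a root $X(y,t)\in ty\,\C[y][[t]]$. Then
$$\tilde x:=X(Y,t)=qx+O(x^2),$$
where $q\in\C[[t]]$ has valuation $2$.

\begin{proof}[Proof of \textup{(H1)}]
Since $q\neq1$, the series $\tilde x$ is the root of $K(\cdot,Y,t)$ other than $x$, and $Y(\tilde x,t)$ is the root of $K(\tilde x,\cdot,t)$ other than $Y$. So the $C$-automorphism $h(x)\mapsto h(\tilde x)$ of $\Omega$ extends $\s$. Evaluating \eqref{eq:fe} at $(\tilde x,Y)$ and subtracting \eqref{eq:root} gives $\s F-F=(x-\tilde x)Y\in k$. By the chain rule,
$$\s\dx\s^{-1}=\frac{1}{\dx\tilde x}\,\dx,\qquad \s\dt\s^{-1}=\dt-\frac{\dt\tilde x}{\dx\tilde x}\,\dx.$$
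In particular, $\s\delta\s^{-1}$ is a multiple of $\dx$. It agrees with $\delta$ on $k$, so it equals $\delta$.
\end{proof}

\begin{proof}[Proof of \textup{(H2)}]
The automorphism $\s$ multiplies the leading term of a series of $x$-valuation $n$ by $q^n$, and $q^n\neq1$ for $n\neq0$. If $h$ is fixed by $\s$, this applies to $h$ minus its constant term. Hence $h\in C$ and $\delta h=0$.
\end{proof}

\begin{proof}[Proof of \textup{(H3)}]
Suppose that $\dt+\rho\dx$, with $\rho\in k$, commutes with $\s$ on $k$. Evaluating at $x$ gives
$$\dt\tilde x+\rho\,\dx\tilde x=\s\rho.$$
If $\rho$ has $x$-valuation $n\leq0$, the coefficients of $x^n$ give $q=q^n$. Otherwise, the coefficients of $x$ give $\dt q=0$. Both are false.
\end{proof}

\subsection{The genus one case}\label{sec:g1}
Let the model have genus one and an infinite group. We use the following standard facts \cite[\S\S2.4--2.5]{Dui10}. The curve $E$ is elliptic, and $k$ is its function field over $\C(t)$. The map $x\colon E\to\PP$ has degree two. Its branch points are the four distinct roots in $\PP$ of the discriminant
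$$\mathfrak D(x,t)=x^2\bigl((1-tA_0)^2-4t^2A_{-1}A_1\bigr),$$
seen as a quartic in $x$. The same holds for $y$. Finally, $\s$ is induced by a translation of $E$. Having infinite order, this translation has no periodic point.

Let $R_1=\C[x][[t]][1/t]$, and let $R_2$ be the image of $\C[y][[t]][1/t]$ under $y\mapsto Y$. Let $M_1,M_2\subset\F$ be their fraction fields.

\begin{lemma}\label{lem:quad}
The substitution $y\mapsto Y$ is injective on $\C[y][[t]]$. Moreover, $Y\notin M_1$ and $x\notin M_2$.
\end{lemma}

\begin{proof}
Suppose that $H(Y,t)=0$ with $H\neq0$. We may assume that $H(y,0)$ is nonzero, of degree $d$ say. Applying $(\dx Y)^{-1}\dx$ a total of $d$ times gives $(\dy^dH)(Y,t)=0$. This is absurd, since that series has a nonzero constant term.

If $Y\in M_1$, then $\mathfrak D$ is a square in $M_1$, and hence in the factorial ring $\C[[x,t]]$. Write $\mathfrak D=u^2$. Since $u(x,0)=\pm x$, there is $\xi\in t\,\C[[t]]$ with $u(\xi,t)=0$. Then $\xi$ is a multiple root of $\mathfrak D$, a contradiction. By injectivity, the same argument gives $x\notin M_2$.
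\end{proof}

\begin{proof}[Proof of \textup{(H1)}]
We take $\Omega=L$. By Lemma \ref{lem:quad}, $\iota_1$ extends to the involution of the quadratic extension $M_1(Y)/M_1$. It commutes with $\dx$ and $\dt$, because these derivations preserve $M_1$ and extend uniquely to $M_1(Y)$. Likewise, $\iota_2$ extends to the involution of $M_2(x)/M_2$, and it commutes with $\dy:=(\dx Y)^{-1}\dx$ and with $D$.

The field $L$ is generated over $k$ by elements of $M_1$. By \eqref{eq:root}, it is also generated over $k$ by the iterated derivatives of $G(Y,t)$ under $\dy$ and $D$, which lie in $M_2$. So both involutions act on $L$. They anticommute with $\delta=xYS_y\dx=-xYS_x\dy$. Conjugation by $\iota_1$ fixes $\dt$ and conjugation by $\iota_2$ fixes $D$, so both preserve the set $\dt+k\delta=D+k\delta$. Finally, \eqref{eq:root} gives $\s F=\iota_2F=F+(x-\iota_2x)Y$.
\end{proof}

For (H2) we need a variant of the invariant lemmas of \cite{BBMR21,BM21}.

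\begin{lemma}\label{lem:inv}
Any two elements of $M_1\cap M_2$ are algebraically dependent over $C$.
\end{lemma}

\begin{proof}
Let $A$ be a commutative ring, and let $u\in A[z][[t]]$ be such that $u|_{t=0}$ has degree $d$ and an invertible leading coefficient. Euclidean division, performed one power of $t$ at a time, shows that
\begin{equation}\label{eq:div}
A[z][[t]]=u\,A[z][[t]]+\sum_{i<d}A[[t]]\,z^i.
\end{equation}

We first prove that $R_1\cap R_2=C$. Otherwise, after subtracting an element of $C$ and multiplying by a power of $t$, we get an identity $I(x,t)=J(Y,t)$ with $I\in R_1$, $J\in y\,\C[y][[t]]$ and $J(y,0)\neq0$. Since $J(Y,t)=O(t)$, we have $I\in t\,\C[x][[t]]$. Apply \eqref{eq:div} to $y^d$, with $A=\C[x]$, $z=y$ and $u=J-I$, and then put $y=Y$. This shows that $Y$ is a root of a monic polynomial over $\C[x][[t]]$. Then so is its conjugate $\iota_1Y=A_{-1}/(A_1Y)$. This is impossible, because $\iota_1Y$ has $t$-valuation $-1$.

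Now let $f,g\in M_1\cap M_2$, and let $u_i\in R_i$ be a common denominator of $f$ and $g$, for $i=1,2$. By \eqref{eq:div} with $A=\C$, the space $R_i/u_iR_i$ has finite dimension over $C$. So $u_i^{-N}R_i/R_i$ has dimension $O(N)$. If $\Phi\in C[U,V]$ has degree at most $N$, then $\Phi(f,g)\in u_i^{-N}R_i$ for $i=1,2$. Hence $O(N)$ linear conditions on $\Phi$ force $\Phi(f,g)\in R_1\cap R_2=C$, and one more forces $\Phi(f,g)=0$. As $\Phi$ has more than $N^2/2$ coefficients, there is a nonzero solution for large $N$.
\end{proof}

\begin{proof}[Proof of \textup{(H2)}]
If $f\in L$ is fixed by both involutions, then so is $(\delta f)^2$. These two elements then lie in $M_1\cap M_2$, and $f$ is $\delta$-algebraic by Lemma \ref{lem:inv}. Now let $h\in L$ be fixed by $\s$. Then $\iota_1h=\iota_2h$, so $h+\iota_1h$ and $h\cdot\iota_1h$ are fixed by both involutions. Thus $h$ is a root of a monic quadratic polynomial with $\delta$-algebraic coefficients.
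\end{proof}

\begin{proof}[Proof of \textup{(H3)}]
Suppose that a derivation $\theta$ of $k$ satisfies $\theta t=1$ and commutes with $\s$. Since $\iota_1\s\iota_1=\s^{-1}$, we may replace $\theta$ by $(\theta+\iota_1\theta\iota_1)/2$ and assume that it also commutes with $\iota_1$. Put $w=1/(x-1)$. Then $\theta w$ is fixed by $\iota_1$, so $\theta w=\rho(w)$ for a rational function $\rho$ over $\C(t)$.

Extend $\theta$ to $\kappa(E)$. It preserves the local ring of every point at which $x$, $Y$, $\theta x$ and $\theta Y$ are regular. So the points whose local ring is not preserved form a finite set. This set is stable under the translation $\s$, and is therefore empty. It follows that $\rho(w)$ is regular wherever $w$ is, and that $\theta(1/w)=-\rho(w)/w^2$ is regular at the poles of $w$. Thus $\rho=\rho_2w^2+\rho_1w+\rho_0$ with $\rho_i\in\C(t)$.

View $\kappa$ as a field of Puiseux series at $t=0$. Since $\mathfrak D(x,0)=x^2$, the branch points of $x$ tend to $0,0,\infty,\infty$ as $t\to0$. So the branch points $e_1,\dots,e_4$ of $w$ are distinct elements of $\kappa$ that tend to $-1,-1,0,0$. At the point above $e_i$, the function $w-e_i$ has a double zero, so $\theta(w-e_i)$ vanishes there. This means that $\dt e_i=\rho(e_i)$, whence
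$$\frac{\dt(e_i-e_j)}{e_i-e_j}=\rho_2(e_i+e_j)+\rho_1.$$
As always for solutions of a Riccati equation, the cross-ratio
$$\frac{(e_1-e_2)(e_3-e_4)}{(e_1-e_3)(e_2-e_4)}$$
is then constant. But it is nonzero and tends to $0$, a contradiction.
\end{proof}

\appendix

\section{A differential transcendence criterion}\label{app}

We prove Proposition \ref{prop:crit}. The first lemma is the well-known difference analogue of a theorem of Ostrowski \cite{Ost46}. It goes back to Karr \cite{Kar81}, and forms of it are used in \cite{DHRS18,DH21}. We include a direct proof.

\begin{lemma}\label{lem:ost}
Let $M$ be a $\s$-stable subfield of $\Omega$. Let $z_0,\dots,z_n\in\Omega$ be algebraically dependent over $M$, and assume that $\gamma_i:=\s z_i-z_i\in M$ for all $i$. Then there are $\lambda_i\in M$, fixed by $\s$ and not all zero, and $g\in M$ such that $\sum_i\lambda_i\gamma_i=\s g-g$.
\end{lemma}

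\begin{proof}
Extend $\s$ to $M[Z_0,\dots,Z_n]$ by $\s Z_i=Z_i+\gamma_i$. This preserves the ideal of relations among the $z_i$. In this ideal, choose a monic $\Pi$ whose leading monomial is minimal for the degree-lexicographic order. The leading terms cancel in $\s\Pi-\Pi$, so $\s\Pi=\Pi$. The operators $\partial/\partial Z_i$ commute with $\s$, and some iterated partial derivative of $\Pi$ has degree exactly one. Write it as $\sum_i\lambda_iZ_i-g$. Its invariance under $\s$ is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Write $\s\dt\s^{-1}=\dt+a\delta$ and $\delta\dt-\dt\delta=c\delta$, with $a,c\in k$. Put
$$F_j=\dt^jF,\qquad L_{-1}=k,\qquad L_j=k(\delta^iF_l: i\geq0,\ l\leq j).$$
We have $\s F_j=(\dt+a\delta)^j\s F$. Expand this product and move the letters $\dt$ to the right. The element $\beta_j:=\s F_j-F_j$ is then seen to satisfy
\begin{equation}\label{eq:beta}
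\beta_0\in k,\qquad \beta_j\in ja\,\delta F_{j-1}+L_{j-2}\quad\text{for }j\geq1.
\end{equation}
In particular, each $L_j$ is stable under $\delta$ and $\s$.

Suppose that both alternatives fail. Since $\delta\in k^*\dx$, the series $F$ is not $\delta$-algebraic, but the $\delta^iF_j$ are algebraically dependent over $k$. Let $j$ be minimal such that $F_j,\delta F_j,\dots$ are algebraically dependent over $M:=L_{j-1}$. Then $j\geq1$, and $M$ is a field of rational functions over $k$ in the independent variables $\delta^iF_l$, for $i\geq0$ and $l<j$.

If $h\in M$ involves $\delta^iF_l$, with $i$ maximal for this $l$, then $\delta^nh$ involves $\delta^{i+n}F_l$ whereas $h,\dots,\delta^{n-1}h$ do not. Hence
\begin{equation}\label{eq:alg}
\text{every $\delta$-algebraic element of $M$ lies in $k$.}
\end{equation}
By (H2), the same is true of every element of $M$ fixed by $\s$. Lemma \ref{lem:ost}, applied to $z_i=\delta^iF_j$, now gives
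\begin{equation}\label{eq:tel}
\lambda_0\beta_j+\lambda_1\delta\beta_j+\dots+\lambda_m\delta^m\beta_j=\s g-g,
\end{equation}
where $g\in M$, the $\lambda_i\in k$ are fixed by $\s$, and $\lambda_m\neq0$.

Let $\varepsilon$ be the partial derivative of $M$ with respect to the variable $\delta^{m+1}F_{j-1}$. It commutes with $\s$, because $\s$ preserves $k$ and shifts each variable by an element of $L_{j-2}$. Applying $\varepsilon$ to \eqref{eq:tel} and using \eqref{eq:beta}, we get
$$j\lambda_ma=\s(\varepsilon g)-\varepsilon g.$$
So $u=-\varepsilon g/(j\lambda_m)\in M$ satisfies $\s u+a=u$. This says that $\theta=\dt+u\delta$ commutes with $\s$. Then so does $\delta\theta-\theta\delta=(c+\delta u)\delta$. Thus $c+\delta u\in M$ is fixed by $\s$, and lies in $k$. Therefore $\delta u\in k$, so $u$ is $\delta$-algebraic, and $u\in k$ by \eqref{eq:alg}. This contradicts (H3).
\end{proof}

\end{document}
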